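\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thmm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Assembling vertex algebras with one exchange identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carnahan showed that composable lines of intertwining operators, indexed by an abelian group, determine a class in abelian cohomology. The lines assemble into a vertex algebra exactly when the trace of this class is trivial, and the result is then unique. We give a short, self-contained proof. From power series we extract one identity, by moving a field past two others. This identity lets us construct a group, and the required rescaling of the intertwining operators is read off from a character of its center. The pentagon and hexagon equations come out as consequences, and the Eilenberg--Mac Lane classification by quadratic forms is not needed. The same argument produces a vertex superalgebra when the trace is nontrivial.
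\end{abstract}

\maketitle

\tableofcontents

\subsubsection{Introduction}

This paper concerns the problem of turning a direct sum $\bigoplus_{i\in A}M_i$ of modules over a vertex algebra $M_0$ into a vertex algebra, where $A$ is an abelian group. Each component $M_i\otimes M_j\to M_{i+j}((z))$ of the product is known up to a scalar, and the scalars must be chosen so that locality holds. The main examples are the simple current extensions of \cite{SY89} and \cite{DLM96}.

A general solution is Theorem 2.2.13 of \cite{C20}. It allows any abelian group, and it assumes no simplicity, finiteness, or tensor structure. The proof there has three stages. First, twenty-one squares of embeddings between spaces of series in three variables are shown to commute. Next, composites of intertwining operators are followed around these diagrams to obtain a pentagon equation and two hexagon equations. Finally, the Eilenberg--Mac Lane theorem \cite[Theorem 26.1]{EM54} identifies the resulting cohomology class with a quadratic form. There are elementary treatments of that theorem in \cite{JS86}, \cite{B20} and \cite{G26}, which proceed through cyclic groups, direct sums and colimits. Other existence results, such as those of \cite{CKL20}, \cite{vEMS20} and \cite{L17}, work under hypotheses that make Huang--Lepowsky tensor product theory available.

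We replace the three stages by two short steps. The first (Lemmas \ref{lem:locality} and \ref{lem:exchange}) shows that the fields commute up to scalars $B$, and compares moving a field past two others with moving it past their product. The only change of variable involved is $z=w+x$. The second (Lemma \ref{lem:group} and Proposition \ref{prop:normal-form}) introduces a group with one generator $T_i$ for each $i\in A$, in which the generators commute according to $B$. After a small correction the elements $T_{i+j}^{-1}T_iT_j$ are central, and a character of the center turns them into the scalars we want. All abelian groups are treated at once. The only outside fact needed is that $\bC^\times$ is an injective abelian group.

Several ingredients are borrowed. The scalars $B$ and the use of abelian cohomology come from \cite[Chapter 12]{DL93}. Our exchange identity is the abelian case of the relation between braiding and fusing in \cite{MS89}, and its proof is a variant of Dong's lemma \cite[Lemma 3.2]{K98} that keeps track of constants. For cyclic groups of simple currents, a construction through the locality of generating fields appears in \cite[Section 3.2]{L17}. Our group is an extension of the free abelian group on $A$, and passing to free abelian groups is the method of Deligne's treatment of Picard categories \cite[Section 1.4]{D73}. In algebraic quantum field theory, Bose and Fermi fields were constructed from an abelian group of sectors in \cite{DHR69}. The normal form in Proposition \ref{prop:normal-form} is classical for symmetric cocycles (\cite{EM54}, \cite{S75}), although here we do not know in advance that we have a cocycle. The uniqueness argument is that of \cite[Proposition 5.3]{DM04}, as corrected in \cite{C20}. Our contribution is the derivation of the whole theorem from the single identity by means of the group.

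\subsubsection{Main results}

In the statement below, $\cT$ records optional extra structure such as a conformal vector or a group action. A commutativity datum is a family of lines $\cI_{i,j}$ of intertwining operators that are associative and skew-symmetric up to scalars. A multiplication $Y$ is a choice of a nonzero element in each line, and the scalars are then called $F$ and $\Omega$. Its twist $\lambda Y$ is obtained by multiplying the $(i,j)$ component by $\lambda(i,j)$.

\begin{thmm}[\ref{thm:main}]
Let $V$ be a $\cT$-vertex algebra, $A$ an abelian group, and $\{M_i\}_{i\in A}$ a family of $V$-modules in $\cT$ with $M_0=V$. Put $W=\bigoplus_i M_i$. Fix a commutativity datum and a normalized multiplication $Y$, with scalars $(F,\Omega)$.
\begin{enumerate}
\item $(F,\Omega)$ is an abelian $3$-cocycle, and twisting by $\lambda$ multiplies it by $d\lambda$. The orbits of this translation action are the cohomology classes, and the stabilizer is the group of abelian $2$-cocycles.
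\item The map $i\mapsto\Omega(i,i)$ is a homomorphism $A\to\{\pm1\}$, hence a quadratic form. It is unchanged by twisting, and the class of $(F,\Omega)$ depends only on the datum.
\item Suppose $\{M_i\}$ is $\cT$-compatible. Some normalized twist of $Y$ makes $W$ an $A$-graded $\cT$-vertex algebra if and only if $\Omega(i,i)=1$ for all $i$.
\item Any two $A$-graded $\cT$-vertex algebra structures on $W$ given by multiplications are isomorphic.
\item In all cases, some normalized twist makes $W$ a vertex superalgebra in which $M_i$ is even or odd according to the sign $\Omega(i,i)$. This structure is unique up to isomorphism.
\end{enumerate}
\end{thmm}

Parts (1)--(4) contain Theorem 2.2.13 of \cite{C20}. The application to simple currents is Corollary \ref{cor:currents}.

\section{Notation and definitions}

\subsection{Formal power series}

For a complex vector space $W$, put $W((z,w))=W[[z,w]][z^{-1},w^{-1}]$. If $f\in W((z,w))$, then $f(w+x,w)$ and $f(w,w-x)$ denote the elements of $W((w))[[x]]$ obtained by substituting and expanding in nonnegative powers of $x$. Each coefficient is a finite sum, because $f$ has finitely many monomials of each total degree. In particular, these substitutions commute with linear endomorphisms of $W$.

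\begin{lem}\label{lem:series}
Let $f\in W((z,w))$.
\begin{enumerate}
\item If $f(w+x,w)=0$, then $f=0$. If $x^r$ divides $f(w+x,w)$, then $f\in(z-w)^rW((z,w))$.
\item $f(w+x,w)=e^{x\partial_w}f(w,w-x)$.
\item Multiplication by $z-w$ is injective on $W((z))((w))$ and on $W((w))((z))$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), multiply by a power of $zw$, which becomes a unit after substitution. We may then assume $f\in W[[z,w]]$, where the substitution is an invertible linear change of variables. Claim (2) holds for monomials by Taylor's formula, and both sides preserve total degree. For (3), the two spaces are vector spaces over the fields $\bC((z))((w))$ and $\bC((w))((z))$.
\end{proof}

\subsection{Abelian cohomology}

\begin{defn}
An abelian $2$-cochain on an abelian group $A$ is a function $\lambda:A^2\to\bC^\times$. It is normalized if $\lambda(0,i)=\lambda(i,0)=1$ for all $i$. Its coboundary is the pair of functions
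\[ d\lambda=\left(\frac{\lambda(j,k)\lambda(i,j+k)}{\lambda(i+j,k)\lambda(i,j)},\ \frac{\lambda(i,j)}{\lambda(j,i)}\right), \]
and $\lambda$ is an abelian $2$-cocycle if $d\lambda=(1,1)$. An abelian $3$-cocycle is a pair $F:A^3\to\bC^\times$, $\Omega:A^2\to\bC^\times$ satisfying
\begin{align*}
F(i,j,k)F(i,j+k,l)F(j,k,l)&=F(i+j,k,l)F(i,j,k+l),\\
F(i,j,k)^{-1}\Omega(i,j+k)F(j,k,i)^{-1}&=\Omega(i,j)F(j,i,k)^{-1}\Omega(i,k),\\
F(i,j,k)\Omega(i+j,k)F(k,i,j)&=\Omega(j,k)F(i,k,j)\Omega(i,k).
\end{align*}
These pairs form a group containing the coboundaries, and the quotient is $H^3_{ab}(A,\bC^\times)$. A quadratic form is a function $q:A\to\bC^\times$ with $q(-i)=q(i)$ such that $q(i+j)/q(i)q(j)$ is bimultiplicative.
\end{defn}

We note that $(1,s)$ is an abelian $3$-cocycle whenever $s$ is bimultiplicative. Since $\bC^\times$ is divisible, it is an injective abelian group. We use this in the following form.

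\begin{lem}[Baer]\label{lem:baer}
If an abelian group $Z$ contains $\bC^\times$ as a subgroup, then some homomorphism $\chi:Z\to\bC^\times$ restricts to the identity on $\bC^\times$.
\end{lem}

\subsection{Vertex algebras and intertwining operators}\label{sect:types}

We write $D$ for the translation operator $L(-1)$ on any vertex algebra or module.

\begin{defn}
A vertex algebra is a vector space $V$ with a vector $\unit$, an operator $D$ that kills $\unit$, and a bilinear product $Y(a,z)b\in V((z))$, subject to the following axioms.
\begin{enumerate}
\item Vacuum: $Y(\unit,z)a=a$ and $Y(a,z)\unit\in a+zV[[z]]$.
\item Translation: $[D,Y(a,z)]=\partial_zY(a,z)$.
\item Locality: $(z-w)^NY(a,z)Y(b,w)c=(z-w)^NY(b,w)Y(a,z)c$ for $N$ sufficiently large.
\end{enumerate}
A vertex superalgebra is $\bZ/2\bZ$-graded, and has a minus sign in (3) when $a$ and $b$ are both odd.
\end{defn}

Modules have their usual meaning, and their actions are also written $Y$. All intertwining operators have integral powers of $z$. Thus an intertwining operator is a map $I:M\otimes M'\to M''((z))$ that satisfies the usual commutativity and associativity with the action of $V$, together with $[D,I(a,z)]=I(Da,z)=\partial_zI(a,z)$. The last condition integrates to
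\begin{equation}\label{eq:translation}
I(e^{xD}a,w)=e^{x\partial_w}I(a,w),\qquad I(a,z)e^{wD}=e^{wD}I(a,z-w),
\end{equation}
where $I(a,z-w)$ is expanded in nonnegative powers of $w$. The transpose of $I$ is defined by $I^*(b,z)a=e^{zD}I(a,-z)b$, so that $I^{**}=I$.

\begin{defn}
As in \cite[Section 2]{C20}, a type $\cT$ is one of the following kinds of extra structure.
\begin{enumerate}
\item None.
\item Weighted, M\"obius, quasi-conformal, or conformal structure. Algebras and modules carry operators $L(n)$ for the appropriate range of $n$, given by a conformal vector in the last case. For $n\ge-1$ in this range, products, actions and intertwining operators satisfy
\[ [L(n),I(a,z)]=\sum_{m=0}^{n+1}\binom{n+1}{m}z^mI(L(n-m)a,z). \]
\item Vertex operator algebra structure, which is conformal structure with finite dimensional weight spaces and weights bounded below.
\item Any of these together with an action of a group $G$ for which all operations are equivariant.
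\end{enumerate}
A family of modules in $\cT$ is $\cT$-compatible if its direct sum is again a module in $\cT$.
\end{defn}

\begin{rem}\label{rem:types}
Let $\{M_i\}$ be $\cT$-compatible with $M_0=V$. Suppose $W=\bigoplus M_i$ has a vertex algebra product that extends the action of $V$, and whose components are $\cT$-intertwining operators. Then $W$ is a $\cT$-vertex algebra. Indeed, each extra axiom is either a condition on $W$ as a $V$-module, or an identity that is linear in the product and holds for each component. Moreover, a map that is a scalar on each $M_i$ and the identity on $V$ respects all of the extra structure.
\end{rem}

\section{Obstruction theory}

Throughout this section we fix a $\cT$-vertex algebra $V$, an abelian group $A$, and $V$-modules $\{M_i\}_{i\in A}$ in $\cT$ with $M_0=V$, and we put $W=\bigoplus_iM_i$. For each pair $i,j$ we are given a one dimensional space $\cI_{i,j}$ of $\cT$-intertwining operators $M_i\otimes M_j\to M_{i+j}((z))$.

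A \emph{multiplication} is a map $Y:W\otimes W\to W((z))$ whose restriction to each $M_i\otimes M_j$ is a nonzero element of $\cI_{i,j}$. The \emph{twist} $\lambda Y$ by a $2$-cochain $\lambda$ equals $\lambda(i,j)Y$ on $M_i\otimes M_j$. Any two multiplications are twists of each other. We want to know when one of them makes $(W,\unit,D,Y)$ a vertex algebra.

\subsection{Associativity}

\begin{defn}\label{defn:assoc}
The lines $\cI_{i,j}$ form an associativity datum if the following hold for one, and hence every, multiplication $Y$.
\begin{enumerate}
\item For all $i,j,l\in A$ there is a scalar $F(i,j,l)\in\bC^\times$ with this property: for all $a\in M_i$, $b\in M_j$, $c\in M_l$, there is $N\ge0$ such that
\begin{equation}\label{eq:assoc}
\begin{gathered}
f(z,w):=(z-w)^NY(a,z)Y(b,w)c\ \in\ W((z,w)),\\
f(w+x,w)=F(i,j,l)\,x^NY(Y(a,x)b,w)c.
\end{gathered}
\end{equation}
\item For all $i,j,k,l\in A$, the product $Y(u,t)Y(a,z)Y(b,w)c$ is nonzero for some $u\in M_k$, $a\in M_i$, $b\in M_j$, $c\in M_l$.
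\item The line $\cI_{0,i}$ is spanned by the action of $V$ on $M_i$, and $\cI_{i,0}$ by its transpose.
\end{enumerate}
We call $Y$ normalized if its $(0,i)$ and $(i,0)$ components are the action and its transpose.
\end{defn}

\begin{rem}
This is \cite[Definition 2.1.1]{C20} with denominators cleared, except that we omit the requirement that the products in (2) have a particular shape. Every datum in the sense of \cite{C20} is therefore a datum in our sense, with the same $F$. By (2), the products in (1) do not vanish identically, so $F$ is determined by $Y$.
\end{rem}

We say that $N\ge0$ is \emph{large} for $(a,b)$ if $x^NY(a,x)b\in W[[x]]$.

\begin{lem}\label{lem:uniform}
If $N$ is large for $(a,b)$, then \eqref{eq:assoc} holds with this $N$ for every $c$.
\end{lem}
\begin{proof}
Suppose \eqref{eq:assoc} holds with exponent $N_0$. It then holds with any greater exponent, so assume $N<N_0$. The series $f(w+x,w)$ for $N_0$ is divisible by $x^{N_0-N}$. By Lemma \ref{lem:series}(1) and (3), we may cancel $(z-w)^{N_0-N}$ in the first line of \eqref{eq:assoc} and $x^{N_0-N}$ in the second.
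\end{proof}

\begin{lem}\label{lem:vacuum}
If $Y$ is normalized, then $F(i,j,0)=1$ for all $i,j$.
\end{lem}
\begin{proof}
Normalization gives $Y(b,w)\unit=e^{wD}b$ for all $b\in W$. Take $a\in M_i$ and $b\in M_j$ with $Y(a,x)b\neq0$, let $c=\unit$, and let $N$ be large for $(a,b)$. By \eqref{eq:translation}, $f=e^{wD}(z-w)^NY(a,z-w)b$. Hence $f(w+x,w)=x^Ne^{wD}Y(a,x)b=x^NY(Y(a,x)b,w)\unit$, and this is nonzero.
\end{proof}

\subsection{Commutativity}

\begin{defn}
An associativity datum is a commutativity datum if transposition takes $\cI_{j,i}$ to $\cI_{i,j}$ for all $i,j$. For a multiplication $Y$, we then define $\Omega(i,j)\in\bC^\times$ by
\begin{equation}\label{eq:skew}
Y(a,z)b=\Omega(i,j)\,e^{zD}Y(b,-z)a\qquad(a\in M_i,\ b\in M_j).
\end{equation}
We also define functions $F_{ij}$ and $B_{ij}$ on $A$ by
\begin{equation}\label{eq:B}
F_{ij}(l)=F(i,j,l),\qquad B_{ij}=\Omega(i,j)\,F_{ij}/F_{ji}.
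\end{equation}
\end{defn}

From now on we fix a commutativity datum. Since transposition is an involution, we have $\Omega(i,j)\Omega(j,i)=1$. Therefore $B_{ij}B_{ji}=1$, and $B_{ii}$ is the constant $\Omega(i,i)=\pm1$. It is immediate from \eqref{eq:assoc} and \eqref{eq:skew} that
\begin{equation}\label{eq:twist}
\text{the scalars attached to }\lambda Y\text{ are }d\lambda\cdot(F,\Omega).
\end{equation}

\begin{lem}\label{lem:locality}
Let $a\in M_i$ and $b\in M_j$, and let $N$ be large for $(a,b)$. Then for all $c\in M_l$,
\[ (z-w)^NY(a,z)Y(b,w)c=B_{ij}(l)\,(z-w)^NY(b,w)Y(a,z)c. \]
\end{lem}
\begin{proof}
Let $f$ be the left side, and let $g=(z-w)^NY(b,w)Y(a,z)c$. By \eqref{eq:skew}, $N$ is also large for $(b,a)$. So Lemma \ref{lem:uniform}, applied to $b,a,c$ with the variables renamed, shows that $g\in W((z,w))$ and
\[ g(w,w-x)=F_{ji}(l)\,x^NY(Y(b,-x)a,w)c. \]
Apply $e^{x\partial_w}$. By Lemma \ref{lem:series}(2), \eqref{eq:translation} and \eqref{eq:skew}, we get
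\[ g(w+x,w)=F_{ji}(l)\,x^NY(e^{xD}Y(b,-x)a,w)c=\frac{F_{ji}(l)}{\Omega(i,j)}\,x^NY(Y(a,x)b,w)c. \]
Comparison with \eqref{eq:assoc} gives $f(w+x,w)=B_{ij}(l)g(w+x,w)$. Now use Lemma \ref{lem:series}(1).
\end{proof}

\begin{lem}[Exchange identity]\label{lem:exchange}
For all $i,j,k,l\in A$,
\begin{equation}\label{eq:exchange}
F_{ij}(k+l)\,B_{i+j,k}(l)=F_{ij}(l)\,B_{ik}(j+l)\,B_{jk}(l).
\end{equation}
\end{lem}
\begin{proof}
Choose $u,a,b,c$ as in Definition \ref{defn:assoc}(2), and write $Y(a,x)b=\sum_nv_nx^n$ with $v_n\in M_{i+j}$. Some coefficient of $Y(u,t)$ does not kill $Y(a,z)Y(b,w)c$. By \eqref{eq:assoc} and Lemma \ref{lem:series}, it does not kill $Y(Y(a,x)b,w)c$ either. So there is a least $r$ such that $Y(u,t)Y(v_r,w)c\neq0$. Take $N$ large for $(a,b)$, $(a,u)$, $(b,u)$, and for all $(v_n,u)$ with $n\le r$. This is possible because only finitely many of these $v_n$ are nonzero.

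Put $P=(z-t)^N(w-t)^N(z-w)^N$. Two applications of Lemma \ref{lem:locality} give
\[ P\,Y(a,z)Y(b,w)Y(u,t)c=B_{ik}(j+l)B_{jk}(l)\,P\,Y(u,t)Y(a,z)Y(b,w)c. \]
By Lemma \ref{lem:uniform}, once either triple product is multiplied by $(z-w)^N$, the coefficient of each power of $t$ lies in $W((z,w))$. We may therefore substitute $z=w+x$ in each such coefficient and use \eqref{eq:assoc}. With $Q=(w+x-t)^N(w-t)^Nx^N$, the result is
\[ F_{ij}(k+l)\,Q\sum_nx^nY(v_n,w)Y(u,t)c=F_{ij}(l)B_{ik}(j+l)B_{jk}(l)\,Q\sum_nx^nY(u,t)Y(v_n,w)c. \]
Since $(w-t)^N$ divides $Q$, Lemma \ref{lem:locality} lets us replace $Y(v_n,w)Y(u,t)c$ on the left by $B_{i+j,k}(l)Y(u,t)Y(v_n,w)c$ whenever $n\le r$. The terms with $n<r$ then vanish on both sides. The coefficients of $x^{N+r}$ are thus the two sides of \eqref{eq:exchange}, each multiplied by $(w-t)^{2N}Y(u,t)Y(v_r,w)c$. This series is nonzero by Lemma \ref{lem:series}(3).
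\end{proof}

\subsection{A group of shifts}

Fix a normalized multiplication $Y$. Define $p:A\to\bZ/2\bZ$ and a sign $s$ by
\[ \Omega(i,i)=(-1)^{p(i)},\qquad s(i,j)=(-1)^{p(i)p(j)}. \]
Let $K$ be the abelian group of functions $A\to\bC^\times$, and identify $\bC^\times$ with the constant functions. For $h\in K$, write $h^k(l)=h(k+l)$. In this notation \eqref{eq:exchange} reads $F_{ij}^kB_{i+j,k}=F_{ij}B_{ik}^jB_{jk}$.

\begin{defn}
For $S\subset A$, let $\Gamma_S$ be the group generated by $K$ and symbols $T_i$ for $i\in S$, subject to the multiplication table of $K$ and the relations
\begin{align}
h\,T_i&=T_i\,h^i&&(h\in K,\ i\in S),\label{eq:R1}\\
T_iT_j&=s(i,j)\,T_jT_i\,B_{ij}&&(i,j\in S).\label{eq:R2}
\end{align}
We put $\Gamma=\Gamma_A$ and $U_{ij}=T_iT_jF_{ij}^{-1}$.
\end{defn}

One may think of $T_i$ as a field that raises degree by $i$, and of $h$ as the operator that multiplies $M_l$ by $h(l)$. Constants are central by \eqref{eq:R1}, so by \eqref{eq:B} relation \eqref{eq:R2} can be rewritten as
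\begin{equation}\label{eq:R2'}
U_{ij}=s(i,j)\Omega(i,j)\,U_{ji}.
\end{equation}

\begin{lem}\label{lem:group}
The natural map $K\to\Gamma$ is injective. For all $i,j,k\in A$, we have in $\Gamma$
\[ T_k^{-1}U_{ij}T_k=s(i,k)s(j,k)\,U_{ij}B_{i+j,k}. \]
\end{lem}
\begin{proof}
For $k\in A$, consider the substitution
\[ \alpha_k(h)=h^k,\qquad\alpha_k(T_i)=s(i,k)\,T_iB_{ik}. \]
It respects the multiplication of $K$ and relation \eqref{eq:R1}. Using only these relations and \eqref{eq:exchange}, we find
\begin{equation}\label{eq:alphaU}
\alpha_k(U_{ij})=s(i,k)s(j,k)\,T_iT_j\,B_{ik}^jB_{jk}(F_{ij}^k)^{-1}=s(i,k)s(j,k)\,U_{ij}B_{i+j,k}.
\end{equation}
The factor $s(i,k)s(j,k)B_{i+j,k}$ is symmetric in $i$ and $j$, so $\alpha_k$ also respects \eqref{eq:R2'}. Hence $\alpha_k$ is an endomorphism of every $\Gamma_S$. On $\Gamma$ it agrees with $g\mapsto T_k^{-1}gT_k$ on generators, so \eqref{eq:alphaU} proves the second claim.

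Any equation in $\Gamma$ follows from finitely many relations, so it suffices to show that $K$ embeds in $\Gamma_S$ for finite $S$. We use induction, starting from $\Gamma_\emptyset=K$. Suppose $K$ embeds in $\Gamma_S$, and let $k\notin S$. Then $\alpha_k$ is an automorphism of $\Gamma_S$, because it is bijective on the normal subgroup $K$ and induces the identity on $\Gamma_S/K$. Form the semidirect product of $\Gamma_S$ with an infinite cyclic group $\langle T_k\rangle$, where $T_k^{-1}gT_k=\alpha_k(g)$. In this group, \eqref{eq:R1} for $k$ and \eqref{eq:R2} for the pairs $(i,k)$ with $i\in S$ hold by construction. Relation \eqref{eq:R2} follows for $(k,i)$ because $B_{ik}B_{ki}=1$, and it holds for $(k,k)$ because $s(k,k)B_{kk}=1$. So $\Gamma_{S\cup\{k\}}$ maps to a group in which $K$ embeds.
\end{proof}

\begin{prop}\label{prop:normal-form}
The map $p$ is a homomorphism, and there is a normalized $2$-cochain $\mu$ with
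\[ (F,\Omega)=d\mu\cdot(1,s). \]
\end{prop}
\begin{proof}
Put $\zeta_{ij}=T_{i+j}^{-1}U_{ij}\in\Gamma$. We first show that $\zeta_{ij}$ is central. It commutes with $K$ by \eqref{eq:R1}. Let $n=p(i)+p(j)+p(i+j)$. By \eqref{eq:R2} and Lemma \ref{lem:group},
\[ T_k^{-1}\zeta_{ij}T_k=s(i+j,k)s(i,k)s(j,k)\,B_{i+j,k}^{-1}\,\zeta_{ij}\,B_{i+j,k}=(-1)^{np(k)}\zeta_{ij}. \]
Conjugating $\zeta_{ij}$ in turn by its own factors $T_{i+j}^{-1}$, $T_i$, $T_j$, $F_{ij}^{-1}$ therefore multiplies it by $(-1)^{n^2}$. But $\zeta_{ij}$ commutes with itself, and $-1\neq1$ in $\Gamma$ by Lemma \ref{lem:group}. Hence $n=0$. Thus $p$ is a homomorphism and $\zeta_{ij}$ is central.

By definition $T_iT_j=T_{i+j}\zeta_{ij}F_{ij}$. Using this in the two bracketings of $T_iT_jT_k$, and cancelling $T_{i+j+k}$, we obtain
\[ \frac{\zeta_{jk}\,\zeta_{i,j+k}}{\zeta_{i+j,k}\,\zeta_{ij}}=\frac{F_{i+j,k}\,F_{ij}^k}{F_{i,j+k}\,F_{jk}}. \]
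The right side lies in $K$, and the left side is central. A central element of $K$ is invariant under all shifts by \eqref{eq:R1}, so it is a constant. Its value at $0$ is $F(i,j,k)$ by Lemma \ref{lem:vacuum}. Together with \eqref{eq:R2'}, this shows
\[ \frac{\zeta_{jk}\,\zeta_{i,j+k}}{\zeta_{i+j,k}\,\zeta_{ij}}=F(i,j,k),\qquad\frac{\zeta_{ij}}{\zeta_{ji}}=s(i,j)\Omega(i,j). \]
Apply Lemma \ref{lem:baer} to the center of $\Gamma$, and put $\mu(i,j)=\chi(\zeta_{ij})$. Then $d\mu=(F,s\Omega)$, which is the required equation.

It remains to normalize $\mu$. The equation $F(i,j,0)=1$ says that $\mu(j,0)=\mu(i+j,0)$. Since $Y$ is normalized and $p(0)=0$, we have $s(i,0)\Omega(i,0)=1$, so $\mu(0,i)=\mu(i,0)$. All of these values are therefore equal to $\mu(0,0)$. Dividing $\mu$ by this constant does not change $d\mu$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{lem}\label{lem:criterion}
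Let $\epsilon:A\to\bZ/2\bZ$ be a homomorphism, and put $e(i,j)=(-1)^{\epsilon(i)\epsilon(j)}$. A multiplication $Y$ makes $W$ a vertex superalgebra with $M_i$ of parity $\epsilon(i)$ if and only if $Y$ is normalized and $(F,\Omega)=(1,e)$.
\end{lem}
\begin{proof}
The translation axiom always holds. By Definition \ref{defn:assoc}(3), the vacuum axiom holds exactly when $Y$ is normalized, so assume that it is. By Lemma \ref{lem:locality} and the nonvanishing of products, locality holds exactly when $B_{ij}=e(i,j)$ for all $i,j$. This follows from $(F,\Omega)=(1,e)$ by \eqref{eq:B}. Conversely, if $B_{ij}=e(i,j)$, then \eqref{eq:exchange} says that each $F_{ij}$ is constant. So $F=1$ by Lemma \ref{lem:vacuum}, and $\Omega=e$ by \eqref{eq:B}.
\end{proof}

\begin{thm}\label{thm:main}
Fix a commutativity datum and a normalized multiplication $Y$, with scalars $(F,\Omega)$.
\begin{enumerate}
\item $(F,\Omega)$ is an abelian $3$-cocycle, and twisting by $\lambda$ multiplies it by $d\lambda$. The orbits of this translation action are the cohomology classes, and the stabilizer is the group of abelian $2$-cocycles.
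\item The map $i\mapsto\Omega(i,i)$ is a homomorphism $A\to\{\pm1\}$, hence a quadratic form. It is unchanged by twisting, and the class of $(F,\Omega)$ depends only on the datum.
\item Suppose $\{M_i\}$ is $\cT$-compatible. Some normalized twist of $Y$ makes $W$ an $A$-graded $\cT$-vertex algebra if and only if $\Omega(i,i)=1$ for all $i$.
\item Any two $A$-graded $\cT$-vertex algebra structures on $W$ given by multiplications are isomorphic.
\item In all cases, some normalized twist makes $W$ a vertex superalgebra in which $M_i$ is even or odd according to the sign $\Omega(i,i)$. This structure is unique up to isomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
Take $p$, $s$ and $\mu$ from Proposition \ref{prop:normal-form}. Since $p$ is a homomorphism, $s$ is bimultiplicative, so $(F,\Omega)=d\mu\cdot(1,s)$ is an abelian $3$-cocycle. The effect of twisting is \eqref{eq:twist}. The statements about orbits and stabilizers are then the definitions of cohomology class and of $2$-cocycle. This proves (1). Part (2) follows because $p$ is a homomorphism, the second component of $d\lambda$ is $1$ on the diagonal, and all multiplications are twists of $Y$.

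The normalized multiplication $\mu^{-1}Y$ has scalars $(1,s)$. By Lemma \ref{lem:criterion}, it makes $W$ a vertex superalgebra with parity $p$. If $\Omega(i,i)=1$ for all $i$, this is a vertex algebra, and Remark \ref{rem:types} supplies the $\cT$-structure. Conversely, if some twist is a vertex algebra, then its scalars are $(1,1)$ by Lemma \ref{lem:criterion}, so $\Omega(i,i)=1$ by (2). This proves (3) and the existence in (5).

For uniqueness, suppose $Y'$ and $\lambda Y'$ are both vertex superalgebra structures with the same parity. By Lemma \ref{lem:criterion} and \eqref{eq:twist}, $\lambda$ is normalized and $d\lambda=(1,1)$. The rule $(\beta,i)(\gamma,j)=(\beta\gamma\lambda(i,j),i+j)$ therefore makes $\bC^\times\times A$ an abelian group containing $\bC^\times$. Take $\chi$ from Lemma \ref{lem:baer}, and put $\phi(i)=\chi(1,i)$. Then $\phi(0)=1$ and $\phi(i)\phi(j)=\lambda(i,j)\phi(i+j)$. So multiplying each $M_i$ by $\phi(i)$ is an isomorphism from $(W,\lambda Y')$ to $(W,Y')$. It preserves the grading, and it respects $\cT$ by Remark \ref{rem:types}.
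\end{proof}

\section{Simple current extensions}

\subsection{Composable simple currents}

We now let $\cT$ be M\"obius, conformal, or vertex operator algebra structure, and we understand submodules and ideals in $\cT$. In this setting the transpose of an intertwining operator is an intertwining operator (\cite[Proposition 5.4.7]{FHL93}, \cite[Part II, Proposition 3.44]{HLZ}).

\begin{defn}
A composable family of simple currents is a family $\{M_i\}_{i\in A}$ of simple $V$-modules in $\cT$, with $M_0=V$, such that:
\begin{enumerate}
\item the space $\cI_{i,j}$ of all $\cT$-intertwining operators $M_i\otimes M_j\to M_{i+j}((z))$ is one dimensional for all $i,j$;
\item these lines satisfy Definition \ref{defn:assoc}(1).
\end{enumerate}
We call $M_i$ even if the elements of $\cI_{i,i}$ are equal to their transposes, that is, if $\Omega(i,i)=1$.
\end{defn}

If $a\in M_i$ and $Y(a,z)a$ is nonzero with lowest exponent $n$, then \eqref{eq:skew} gives $\Omega(i,i)=(-1)^n$. This is the description of evenness used in \cite{C20}.

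\begin{cor}\label{cor:currents}
A composable family of simple currents forms a commutativity datum, and the $i$ for which $M_i$ is even form a subgroup of index at most $2$ in $A$. If the family is $\cT$-compatible and every $M_i$ is even, then some multiplication makes $W$ a $\cT$-vertex algebra, and this structure is unique up to isomorphism. It is simple if the $M_i$ are pairwise non-isomorphic.
\end{cor}
\begin{proof}
Since the $\cI_{i,j}$ are full spaces of intertwining operators, they contain the actions and are closed under transposition. To have a datum, we only need Definition \ref{defn:assoc}(2). Consider the set of $c\in M_l$ such that $Y(b,w)c=0$ for all $b\in M_j$. It is stable under the $L(n)$ by their commutator formula. It is stable under $V$ by the commutativity of intertwining operators with the action of $V$ and Lemma \ref{lem:series}(3). Being a proper submodule, it is zero. Applying this three times, each time to a nonzero coefficient of the previous product, we obtain a nonzero triple product.

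Theorem \ref{thm:main} now gives everything except simplicity. If the $M_i$ are pairwise non-isomorphic, a nonzero ideal contains some $M_i$. It then contains the coefficients of $Y(M_j,z)M_i$, and hence $M_{i+j}$, for every $j$.
\end{proof}

\begin{rem}
In particular, evenness need only be checked on generators of $A$. This excludes the quadratic form on $\bZ/2\bZ\times\bZ/2\bZ$ that is left open in \cite[Remark 3.1.20]{C20}.
\end{rem}

\begin{rem}
The applications to $C_2$-cofinite vertex algebras in \cite[Section 3.2]{C20} combine the obstruction theorem with two outside inputs. The composability of integral-weight units in the fusion ring is taken from \cite{HLZ}. The $C_2$-cofiniteness and rationality of the extension are taken from \cite{L01} and \cite{Y04}. We do not reprove these inputs. Given them, Corollary \ref{cor:currents} supplies the existence, uniqueness and simplicity asserted there.
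\end{rem}

\end{document}
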